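\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\elem{E}
\DeclareMathOperator\stmap{st}
\DeclareMathOperator\glin{GL}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\sr{sr}
\DeclareMathOperator\diag{diag}
\newcommand\Ktwo{\mathrm K_2}
\newcommand\tr{{\mathrm t}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{Centrality of the \(\mathrm K_2\)-functor over exchange rings,\\ polycyclic group rings, and Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Steinberg group \(\stlin(n,R)\) is a crossed module over \(\glin(n,R)\), and hence that \(\Ktwo(n,R)\) is central, for several classes of non-commutative rings of unbounded stable rank. For \(n\geq 3\) this holds over all exchange rings, including von Neumann regular rings, and over all Banach algebras. For \(n\geq 4\) it holds over group rings of polycyclic-by-finite groups and enveloping algebras of finite-dimensional Lie algebras, with coefficients in \(\mathbb Z\) or any other commutative ring.
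\end{abstract}

\section{Introduction}

Let \(R\) be an associative unital ring and \(n\geq 3\). The canonical homomorphism
\[
\stmap\colon\stlin(n,R)\to\glin(n,R)
\]
from the Steinberg group has the image \(\elem(n,R)\) and the kernel \(\Ktwo(n,R)\). A basic problem of unstable \(\mathrm K\)-theory is to decide for which rings it is a crossed module. For such rings \(\elem(n,R)\) is normal and \(\Ktwo(n,R)\) is central. If moreover \(n\geq 5\), then \(\Ktwo(n,R)\) is the Schur multiplier of \(\elem(n,R)\) by \cite[\S 5]{milnor}. Some hypothesis on \(R\) is necessary, since even normality fails in general \cite{gerasimov}.

Centrality follows from surjective stability \cite{dennis} if \(n\geq\sr(R)+2\), where \(\sr\) is the stable rank. For \(n\geq 4\) it was proved over commutative rings by van der Kallen \cite{vdk} and over module-finite algebras by Tulenbaev \cite{tulenbaev}. Voronetsky \cite{vor} extended it to algebras of local stable rank at most \(n-2\). For \(n=3\) it fails already over commutative rings \cite{wendt}. These theorems reduce the stable rank by localizing the center, so they add nothing to stability if the center is a field. Outside this framework, Stepanov \cite{stepanov} showed that centrality lifts through ideals of small stable rank, and the Leavitt algebras \(L(1,d)\) were recently treated in \cite{khanh-thanh, khanh}.

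Normality of \(\elem(n,R)\) is known for many more rings. Vaserstein proved it in 1986 for von Neumann regular rings \cite{vas-regular} and Banach algebras \cite{vas-banach}. Golubchik \cite{golubchik} proved it for weakly Noetherian algebras over infinite fields, and Preusser \cite{preusser} for exchange rings. To our knowledge, centrality of \(\Ktwo\) has not been established in the literature for any of these classes.

We show that \(\stmap\) is a crossed module in a unique way if
\begin{itemize}
\item \(n\geq 3\) and \(R\) is an exchange ring (theorem \ref{th-exchange}), e.g.\ a von Neumann regular ring, a \(\pi\)-regular ring, or a purely infinite simple ring;
\item \(n\geq 4\) and \(R\) is a factor ring of \(KG\) or \(\mathrm U(\mathfrak g)\) (theorem \ref{th-group}), where \(K\) is any commutative ring, \(G\) is a locally polycyclic-by-finite group, and \(\mathfrak g\) is a Lie \(K\)-algebra that is free of finite rank as a module;
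\item \(n\geq 3\) and \(R\) is a Banach algebra (theorem \ref{th-banach}).
\end{itemize}
The second case contains all commutative rings, so its bound on \(n\) is sharp. It requires no infinite field and applies to \(\mathbb ZG\) and \(\mathbb F_pG\). We deduce it from a criterion in terms of Ore sets (theorem \ref{th-ore}), which also contains the theorems of van der Kallen and Tulenbaev. We do not settle the case of arbitrary Noetherian rings.

The first two cases have a common strategy. We fix a word representing an element of \(\Ktwo(n,R)\) and conjugate a root element by it one letter at a time. If the parameter of the root element is small enough relative to this word, then all intermediate transvections have canonical lifts to the Steinberg group, and we return to the element we started from. Over an exchange ring small parameters are cut out by idempotents. Over a group ring they are multiples of elements of an Ore set, and we handle them by a one-sided substitute for the co-localizations of \cite{vor, vor-iso}. The Banach case is simpler and adapts Milnor's argument for commutative Banach algebras \cite[\S 7]{milnor}.

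In \S 2 we construct lifts of transvections with zero entries and give a criterion for the existence of a crossed module structure. Exchange rings are treated in \S 3 and Ore sets in \S 4. The Ore criterion is verified for group rings and enveloping algebras in \S 5. The last section deals with Banach algebras.

\section{Steinberg groups}

\subsection{Notation}

All rings are associative and unital, and \(n\geq 3\). We write \(\up gh=ghg^{-1}\) and \([g,h]=ghg^{-1}h^{-1}\). The group \(\stlin(n,R)\) has \textit{generators} \(x_{ij}(a)\) for \(i\neq j\) and \(a\in R\), subject to
\begin{align*}
x_{ij}(a)\,x_{ij}(b)&=x_{ij}(a+b),\\
[x_{ij}(a),x_{kl}(b)]&=1&&\text{for }j\neq k,\ i\neq l,\\
[x_{ik}(a),x_{kj}(b)]&=x_{ij}(ab)&&\text{for }i\neq j.
\end{align*}
It is perfect. The letters \(v\) and \(w\) denote columns and rows of length \(n\) respectively. The standard columns and rows are \(e_i\) and \(e_i^\tr\), so \(\stmap(x_{ij}(a))=t_{ij}(a)=1+e_iae_j^\tr\). The Steinberg group acts on columns and rows through \(\stmap\). A column is \textit{unimodular} if it is left invertible, and a row is unimodular if it is right invertible.

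Let \(L_k\) be the subgroup generated by all \(x_{ij}(a)\) with \(i,j\neq k\), and put
\[
x_{*k}(v)=\prod_{i\neq k}x_{ik}(v_i),\qquad x_{k*}(w)=\prod_{j\neq k}x_{kj}(w_j).
\]
The relations give
\begin{equation}\label{levi}
\up g{x_{*k}(v)}=x_{*k}(gv),\qquad\up g{x_{k*}(w)}=x_{k*}(wg^{-1})\qquad\text{for }g\in L_k.
\end{equation}
The next lemma is the Steinberg group form of a well-known fact from \cite{vas-suslin}.

\begin{lemma}\label{relative}
For any ideal \(I\) the kernel of \(\stlin(n,R)\to\stlin(n,R/I)\) is generated by the elements \(\up{x_{ji}(r)}{x_{ij}(a)}\) with \(a\in I\) and \(r\in R\).
\end{lemma}
\begin{proof}
Let \(N\) be the subgroup they generate and \(N_0\leq N\) be generated by all \(x_{ij}(a)\), \(a\in I\). The kernel is the normal closure of \(N_0\), so we have to show that \(N\) is normal. Note that \(\up x{N_0}\leq N\) for every generator \(x\).

Take \(z=\up{x_{ji}(r)}{x_{ij}(a)}\) and a generator \(x\). If \(x\) has an index \(k\notin\{i,j\}\), then \([x,z]\in N_0\) by (\ref{levi}). Otherwise choose any \(k\notin\{i,j\}\). From \(x_{ij}(a)=[x_{ik}(a),x_{kj}(1)]\) we get \(\up xz=[x_{*k}(v),x_{k*}(w)]\), where \(v\in I^n\) and \(w\) are supported on \(\{i,j\}\). For \(b\in I\) we have
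\[
\up{x_{k*}(w)}{x_{ik}(b)}=\up{x_{ki}(w_i)}{\bigl(\up{x_{kj}(w_j)}{x_{ik}(b)}\bigr)}\in\up{x_{ki}(w_i)}{N_0}\leq N,
\]
and likewise for \(x_{jk}(b)\). Hence \(\up xz\in N\).
\end{proof}

\subsection{Lifts of transvections}

If \(wv=0\) and \(v_k=0\), let
\[
Z_k(v,w)=[x_{*k}(v),x_{k*}(w)]\,x_{*k}(vw_k).
\]
A matrix computation gives \(\stmap(Z_k(v,w))=1+vw\), and (\ref{levi}) implies
\begin{equation}\label{z-levi}
\up g{Z_k(v,w)}=Z_k(gv,wg^{-1})\qquad\text{for }g\in L_k.
\end{equation}
Such elements go back to \cite{vdk, tulenbaev}. We prove their properties in full because we need them over arbitrary rings and for \(n=3\).

\begin{lemma}\label{two-zeros}
Let \(wv=0\) and \(v_k=v_l=0\) for some \(k\neq l\).
\begin{enumerate}
\item \(Z_k(v,w)=Z_l(v,w)\). We denote this element by \(Z(v,w)\). It lies in \(L_k\) if \(w_k=0\).
\item If a generator \(x\) fixes \(v\), then \(\up x{Z(v,w)}=Z(v,wx^{-1})\).
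\item If \(w'v=0\), then \(Z(v,w+w')=Z(v,w)\,Z(v,w')\).
\item If \(wv'=0\), \(v'_k=0\), and \(v'\) has one more zero entry, then \(Z_k(v+v',w)=Z(v',w)\,Z(v,w)\). In particular, these two factors commute.
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(u\) be the row \(w\) with the \(k\)-th and \(l\)-th entries replaced by zeros. Both \(x_{*k}(v)\) and \(x_{k*}(u)\) lie in \(L_l\). By (\ref{levi}) we have \([x_{*k}(v),x_{kl}(w_l)]=x_{*l}(vw_l)\), and this element commutes with \(x_{k*}(u)\). Therefore
\begin{equation}\label{z-split}
Z_k(v,w)=C_k\,x_{*l}(vw_l)\,x_{*k}(vw_k),\qquad C_k=[x_{*k}(v),x_{k*}(u)],
\end{equation}
where the last two factors commute.

The element \(C_k\in L_l\) has the image \(1+vu\), which fixes \(e_k\) and \(e_k^\tr\). So \(C_k\) commutes with all \(x_{kl}(r)\) and \(x_{lk}(r)\), in particular, with \(y=x_{kl}(-1)\,x_{lk}(1)\,x_{kl}(-1)\). On the other hand, \(\up y{x_{ik}(a)}=x_{il}(a)\) and \(\up y{x_{ki}(a)}=x_{li}(a)\) for \(i\notin\{k,l\}\), since \(y\in L_i\). Thus \(C_k=\up y{C_k}=C_l\) and \(Z_k(v,w)=Z_l(v,w)\). If \(w_k=0\), then \(Z_l(v,w)\in L_k\) by its definition. This proves (1).

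If \(x\in L_k\) or \(x\in L_l\), then (2) follows from (\ref{z-levi}). Otherwise we may assume that \(x=x_{kl}(r)\). It commutes with the first two factors in (\ref{z-split}) and conjugates the third one to \(x_{*l}(-vw_kr)\,x_{*k}(vw_k)\), as required.

Finally, put \(a=x_{*k}(v)\), \(a'=x_{*k}(v')\), \(b=x_{k*}(w)\), \(b'=x_{k*}(w')\). The commutators \([a,b]\), \([a,b']\), \([a',b]\) lie in \(L_k\) by (1). Since \([a,b']\) fixes \(v\) and \(w\), it commutes with \(b\) and \(x_{*k}(vw_k)\). So (3) follows from \([a,bb']=[a,b]\,\up b{[a,b']}\). Similarly, \([a',b]\) commutes with \(a\), and \([a,b]\) commutes with \(x_{*k}(v'w_k)\). So (4) follows from \([aa',b]=\up a{[a',b]}\,[a,b]\).
\end{proof}

\subsection{Crossed module structure}

The map \(\stmap\) is a \textit{crossed module} if \(\glin(n,R)\) acts on \(\stlin(n,R)\) by automorphisms so that \(\stmap(\up gx)=\up g{\stmap(x)}\) and \(\up{\stmap(x)}y=\up xy\).

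Suppose that \(\elem(n,R)\) is normal and \(\Ktwo(n,R)\) is central. For \(\sigma,\tau\in\elem(n,R)\) the commutator of their lifts to \(\stlin(n,R)\) is independent of the lifts, and we denote it by \(\langle\sigma,\tau\rangle\). Given \(g\in\glin(n,R)\), put \(t'_{ij}(a)=\up g{t_{ij}(a)}\) and consider two conditions:
\begin{itemize}
\item[(A)] \(\langle t'_{ij}(a),t'_{kl}(b)\rangle=1\) for \(j\neq k\) and \(i\neq l\);
\item[(B)] \(y^k_{ij}(a,b)=\langle t'_{ik}(a),t'_{kj}(b)\rangle\) depends only on \(i\), \(j\), and \(ab\), where \(i,j,k\) are distinct.
\end{itemize}
The following lemma collects the standard arguments of Steinberg and Milnor, cf.\ \cite[\S 5]{milnor}.

\begin{lemma}\label{criterion}
Let \(\elem(n,R)\) be normal and \(\Ktwo(n,R)\) be central.
\begin{enumerate}
\item The map \(\stmap\) is a crossed module if and only if \textup{(A)} and \textup{(B)} hold for all \(g\). The action is then unique.
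\item If \(n\geq 4\), then \textup{(A)} implies \textup{(B)}.
\item If \(R\) is a \(\mathbb Q\)-algebra, then \textup{(A)} and \textup{(B)} hold.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (A) the preimage of \(t'_{ij}(R)\) is abelian and the maps \(y^k_{ij}\) into it are biadditive.

(1) The conditions are clearly necessary. If they hold, then the elements \(y^k_{ij}(a,1)\) satisfy the Steinberg relations. They define an endomorphism \(A_g\) of \(\stlin(n,R)\) lifting the conjugation by \(g\). Such a lift is unique, since \(\stlin(n,R)\) is perfect and \(\Ktwo(n,R)\) is central. Hence \(A_{gg'}=A_gA_{g'}\), and \(A_{\stmap(x)}\) is the conjugation by \(x\).

(2) For distinct \(i,j,k,l\) conjugate \(y^l_{ik}(a,b)\) by a lift of \(t'_{kj}(c)\). Conjugating it as a whole and then argument by argument, we get
\[
y^k_{ij}(ab,c)^{-1}\,y^l_{ik}(a,b)=\bigl\langle t'_{il}(a),t'_{lj}(-bc)\,t'_{lk}(b)\bigr\rangle=y^l_{ij}(a,-bc)\,y^l_{ik}(a,b).
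\]
With \(a=1\) this gives \(y^k_{ij}(b,c)=y^l_{ij}(1,bc)\) whenever \(k\neq l\), and (B) follows.

(3) Any biadditive map \(c\) from \(R\times R\) to an abelian group satisfies \(c(a,\lambda b)=c(\lambda a,b)\) for \(\lambda\in\mathbb Q\). The commutator \(c(a,b)\) from (A) is central and hence biadditive. Choose a diagonal matrix \(d\in\mathrm{SL}(n,\mathbb Q)\) with \(\lambda=d_id_k/(d_jd_l)\neq 1\). Conjugation by a lift of \(\up gd\) gives \(c(a,b)=c(\lambda a,b)\), so \(c\) is trivial. This proves (A). The same argument with \(\lambda=d_i/d_j\) applies to the central element \(c(a,b)=y^k_{ij}(a,b)\,y^k_{ij}(ab,1)^{-1}\). This gives (B) for \(n=3\), and for \(n\geq 4\) we use (2).
\end{proof}

By (1), the class of rings for which \(\stmap\) is a crossed module is closed under direct limits.

\section{Exchange rings}

\subsection{Pivots}

We call an index \(p\) a \textit{pivot} of a column \(v\) if \(v_i\in Rv_p\) for all \(i\). It is then a pivot of \(vr\) for every \(r\in R\).

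\begin{prop}\label{pivot}
Let \(R\) be any ring. To all pairs \((v,w)\) such that \(wv=0\) and \(v\) has a pivot one can assign lifts \(X(v,w)\in\stlin(n,R)\) of \(1+vw\) with the following properties.
\begin{enumerate}
\item \(X(v,w)\) is additive in \(w\), and \(X(e_ia,be_j^\tr)=x_{ij}(ab)\) for \(i\neq j\).
\item If \(x\) is a generator and both \(v\) and \(xv\) have pivots, then \(\up x{X(v,w)}=X(xv,wx^{-1})\).
\end{enumerate}
\end{prop}
\begin{proof}
If \(p\) is a pivot of \(v\), then \(v=\varepsilon e_pv_p\) for some \(\varepsilon=x_{*p}(c)\). The column \(e_pv_p\) has at least two zero entries, so we may put
\[
X_p(v,w)=\up\varepsilon{Z(e_pv_p,w\varepsilon)}.
\]
Two choices of \(\varepsilon\) differ by generators fixing \(e_pv_p\). By lemma \ref{two-zeros}(2, 3) the element \(X_p(v,w)\) is well defined and additive in \(w\). If \(v_k=0\) and \(k\neq p\), then we may choose \(\varepsilon\in L_k\), so
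\begin{equation}\label{x-z}
X_p(v,w)=Z_k(v,w).
\end{equation}

Let \(x=x_{ij}(r)\) with \(i\neq p\). Then \(p\) is a pivot of \(xv\) and
\begin{equation}\label{x-easy}
\up x{X_p(v,w)}=X_p(xv,wx^{-1}).
\end{equation}
Indeed, for \(j=p\) we use \(x\varepsilon\) to compute the right hand side. For \(j\neq p\) we use \(\up x\varepsilon\) and apply lemma \ref{two-zeros}(2).

Next let \(i\neq j\), \(x=x_{ij}(r)\), and suppose that \(v\) has a pivot \(p\in\{i,j\}\) and \(xv\) has a pivot \(q\in\{i,j\}\). We claim that
\begin{equation}\label{x-hard}
\up x{X_p(v,w)}=X_q(xv,wx^{-1}).
\end{equation}
The subgroup \(N\) generated by all \(x_{ki}(a)\) and \(x_{kj}(a)\) with \(k\notin\{i,j\}\) is normalized by \(x\). Write \(v=\nu v'\) with \(\nu\in N\) and \(v'=e_iv_i+e_jv_j\), and let \(\nu'=\up x\nu\). The columns \(v'\) and \(xv'\) have pivots \(p\) and \(q\), and they vanish at any \(k\notin\{i,j\}\). Formulas (\ref{z-levi}), (\ref{x-z}), and (\ref{x-easy}) give
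\[
\up x{X_p(v,w)}=\up{x\nu}{Z_k(v',w\nu)}=\up{\nu'}{Z_k(xv',w\nu x^{-1})}=\up{\nu'}{X_q(xv',w\nu x^{-1})}=X_q(xv,wx^{-1}).
\]

Taking \(r=0\) in (\ref{x-hard}), we see that \(X(v,w)=X_p(v,w)\) is independent of the pivot. Now (1) follows from (\ref{x-z}) with \(k=j\). To prove (2), let \(x=x_{ij}(r)\). If \(v\) or \(xv\) has a pivot different from \(i\), apply (\ref{x-easy}) to \(x\) or \(x^{-1}\). Otherwise \(i\) is a pivot of both columns and (\ref{x-hard}) applies.
\end{proof}

\subsection{Partitions of unity}

We call \(R\) \textit{pivotal} if for every finite set \(F\) of unimodular columns there is a decomposition \(1=f_1+\ldots+f_m\) in \(R\) such that \(vf_l\) has a pivot for all \(v\in F\) and all \(l\).

A ring \(R\) is an \textit{exchange ring} if for every decomposition \(1=a_1+\ldots+a_m\) there are orthogonal idempotents \(f_i\in Ra_i\) with the sum \(1\). If \(f\) is an idempotent of an exchange ring \(R\), then \(fRf\) is again an exchange ring. See \cite[propositions 1.10 and 1.11]{nicholson}. Preusser \cite{preusser} used such idempotents to produce zero entries in a single unimodular vector, and we iterate his construction.

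\begin{lemma}\label{exchange-pivotal}
Exchange rings are pivotal.
\end{lemma}
\begin{proof}
Let \(f\) be an idempotent and \(\sum_iu_iv_i=1\). Apply the exchange property of \(fRf\) to \(f=\sum_ifu_iv_if\). We obtain orthogonal idempotents \(f_i\in fRf\cap Rv_if\) with the sum \(f\). Then \(f_i=f_i^2\in Rv_if_i\), so \(i\) is a pivot of \(vf_i\). Since \(f_i=ff_i\), this refinement preserves the pivots of all columns \(v'f\). It remains to start from \(f=1\) and process the columns of \(F\) one by one.
\end{proof}

\begin{theorem}\label{th-exchange}
Let \(n\geq 3\) and \(R\) be an exchange ring or, more generally, a pivotal ring. Then \(\stmap\colon\stlin(n,R)\to\glin(n,R)\) is a crossed module in a unique way.
\end{theorem}
\begin{proof}
Let \(v\) be a unimodular column and \(H\subseteq\stlin(n,R)\) be a finite set of elements fixing \(v\). Write each \(h\in H\) as a product \(x_N\cdots x_1\) of generators. Let \(F\) consist of \(v\) and all the columns \(x_k\cdots x_1v\), and choose \(1=\sum_lf_l\) for this set. Then \(\prod_lX(vf_l,w)\) is a lift of \(1+vw\) whenever \(wv=0\). Proposition \ref{pivot}(2), applied letter by letter, gives
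\begin{equation}\label{stab}
\up h{X(vf_l,w)}=X(vf_l,wh^{-1})\qquad\text{for }h\in H.
\end{equation}
We use this with several choices of \(v\) and \(H\).

First, every \(\up g{t_{ij}(a)}\) has the form \(1+vw\) with \(v=ge_i\), so \(\elem(n,R)\) is normal. Second, take \(v=e_i\), \(w=ae_j^\tr\), and \(H=\{h\}\) for \(h\in\Ktwo(n,R)\). By (\ref{stab}) the element \(h\) commutes with all \(x_{ij}(f_la)\) and hence with \(x_{ij}(a)\). So \(\Ktwo(n,R)\) is central.

Third, if \(\tau\in\elem(n,R)\) fixes \(v\) and \(w\), then (\ref{stab}) for a lift of \(\tau\) gives \(\langle 1+vw,\tau\rangle=1\). This contains (A). It also shows that for a fixed \(v\) the lifts of all matrices \(1+vw\) with \(wv=0\) commute. Consequently, if a lift of \(\tau\) belongs to \(H\), then
\[
\langle 1+vw,\tau\rangle=\prod_lX(vf_l,w-w\tau^{-1}).
\]
For \(v=ge_i\), \(w=ae_k^\tr g^{-1}\), and \(\tau=t'_{kj}(b)\) this reads
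\[
y^k_{ij}(a,b)=\prod_lX(vf_l,abe_j^\tr g^{-1}).
\]
To compare two such commutators, put lifts of both matrices \(\tau\) into \(H\), so that the same \(f_l\) serve for both. This proves (B), and lemma \ref{criterion} applies.
\end{proof}

\section{Ore localization}

In this section \(n\geq 4\). A multiplicative subset \(S\subseteq R\) is a \textit{right Ore set} if \(rS\cap sR\neq\varnothing\) for all \(r\in R\) and \(s\in S\). It is a \textit{right denominator set} if in addition \(sr=0\) implies \(rs'=0\) for some \(s'\in S\).

\subsection{A divisible variable}

Fix a right denominator set \(S\). Consider the category whose objects are the elements of \(S\) and whose morphisms \(s\to s'\) are the elements \(a\in R\) with \(sa=s'\). The two conditions on \(S\) imply that this category is filtered.

For each \(s\) let \(B_s\) be a copy of the ring \(R\langle t\rangle\) obtained by freely adjoining a variable \(t\), which does not commute with \(R\). To a morphism \(a\) assign the homomorphism that is identical on \(R\) and sends \(t\) to \(at\). Put
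\[
B=\varinjlim_sB_s,\qquad M=\varinjlim_sRt\subseteq B.
\]
By the construction of the ring of right fractions, the maps \(B_s\supseteq Rt\ni rt\mapsto rs^{-1}\) identify \(M\) with \(RS^{-1}\) as a left \(R\)-module. Hence the left multiplication by any element of \(S\) is a bijection of \(M\). We denote by \(t\in M\) the image of the variable of \(B_1\). In \(B_s\) this element is represented by \(st\).

The proof of the next proposition uses Suslin's decomposition \cite{suslin} of a vector into vectors with two non-zero entries.

\begin{prop}\label{ore-lifts}
To all pairs \((v,w)\) such that \(v\in M^n\), \(w\) is a row over \(R\), \(w_1\in S\), and \(wv=0\) one can assign lifts \(Y(v,w)\in\stlin(n,B)\) of \(1+vw\) with the following properties.
\begin{enumerate}
\item If \(v_k=0\) and \(k\neq 1\), then \(Y(v,w)=Z_k(v,w)\).
\item If \(x\) is a generator of \(\stlin(n,R)\) and \((wx^{-1})_1\in S\), then \(\up x{Y(v,w)}=Y(xv,wx^{-1})\).
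\end{enumerate}
\end{prop}
\begin{proof}
For \(j\neq 1\) let \(v^j=e_jv_j-e_1\,w_1^{-1}(w_jv_j)\in M^n\). These columns depend additively on \(v\), their sum is \(v\), and \(wv^j=0\). Each of them has at least two zero entries, so we may put
\[
Y(v,w)=\prod_{j\neq 1}Z(v^j,w).
\]
Since \(n\geq 4\), two columns supported on \(\{1,j\}\) and \(\{1,j'\}\) have a common zero entry. By lemma \ref{two-zeros}(4) all such factors commute and \(Y\) is additive in \(v\). If \(v_k=0\), then \(v^k=0\), and every proper partial sum of the other \(v^j\) vanishes at \(k\) and at one more place. So (1) follows from lemma \ref{two-zeros}(4) by induction.

Both sides of (2) are additive in \(v\), so we may assume that \(v\) is supported on \(\{1,m\}\) for some \(m\neq 1\). Let \(x=x_{ij}(r)\). If there is an index \(k\notin\{1,m,i,j\}\), then we apply (1) and (\ref{z-levi}). Otherwise \(n=4\), \(v_i=v_j=0\), and \(xv=v\), so we apply (1) and lemma \ref{two-zeros}(2).
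\end{proof}

\subsection{Admissible ideals}

We call an ideal \(I\) \textit{admissible} if \(1+I\) is a right denominator set and \(\sr(R/I)\leq n-2\). Three stability theorems hold for every ring \(\Lambda\) with \(\sr(\Lambda)\leq n-2\):
\begin{itemize}
\item \(\elem(n,\Lambda)\) is transitive on unimodular rows \cite{bass};
\item \(\glin(n-1,\Lambda)\cap\elem(n,\Lambda)=\elem(n-1,\Lambda)\) \cite{vas-stab};
\item \(\Ktwo(n-1,\Lambda)\to\Ktwo(n,\Lambda)\) is surjective \cite{dennis}.
\end{itemize}
The last two imply that the stabilizer of \(e_1^\tr\) in \(\stlin(n,\Lambda)\) is \(x_{*1}(\Lambda^n)\,L_1\). In other words, it is generated by the \(x_{ij}(a)\) with \(i\neq 1\).

\begin{lemma}\label{local}
Let \(I\) be an admissible ideal. Let \(v\) and \(w\) be a column and a row over \(R\) such that \(wv=0\) and \(w\equiv e_1^\tr\pmod I\), and let \(h\in\stlin(n,R)\) fix both of them. Then there is \(s\in 1+I\) such that for every \(r\in R\) the matrix \(1+vsrw\) has a lift commuting with \(h\). If \(v=e_i\) and \(w=e_1^\tr\), then \(s\) may be chosen so that \(x_{i1}(sr)\) is such a lift.
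\end{lemma}
\begin{proof}
The image of \(h\) in \(\stlin(n,R/I)\) fixes \(e_1^\tr\). By the above and lemma \ref{relative}, \(h\) is a product of blocks of the two types
\[
x_{ij}(r)\quad(i\neq 1),\qquad x_{ji}(r)\,x_{ij}(a)\,x_{ji}(-r)\quad(a\in I).
\]
Let \(h=x_N\cdots x_1\) be the resulting word in the generators. Every block fixes \(e_1^\tr\) modulo \(I\). So each row \(wx_1^{-1}\cdots x_k^{-1}\) is congruent to \(e_1^\tr\) or to some \(e_1^\tr t_{ji}(r)\), and its first entry lies in \(S=1+I\). Proposition \ref{ore-lifts}(2), applied letter by letter, gives
\[
\up h{Y(vt,w)}=Y(hvt,wh^{-1})=Y(vt,w)\qquad\text{in }\stlin(n,B).
\]
The functors \(\stlin(n,-)\) and \(\glin(n,-)\) commute with filtered colimits. Hence for some \(s\in S\) there is an element of \(\stlin(n,B_s)\) that commutes with \(h\) and has the image \(1+vstw\). Apply the homomorphism \(B_s\to R\), \(t\mapsto r\). For the last claim note that \(Y(e_it,e_1^\tr)=Z(e_it,e_1^\tr)=x_{i1}(t)\), which is represented by \(x_{i1}(st)\).
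\end{proof}

\begin{theorem}\label{th-ore}
Let \(n\geq 4\) and suppose that every simple right \(R\)-module is annihilated by an admissible ideal. Then \(\stmap\colon\stlin(n,R)\to\glin(n,R)\) is a crossed module in a unique way.
\end{theorem}
\begin{proof}
Every maximal right ideal contains an admissible ideal. So a right ideal meeting \(1+I\) for all admissible \(I\) is the whole ring.

Let \(h\in\Ktwo(n,R)\). By lemma \ref{local} this remark applies to the right ideal of all \(a\) such that \(h\) commutes with \(x_{i1}(aR)\). Thus \(h\) commutes with \(x_{i1}(R)\). Permuting the indices, we see that \(\Ktwo(n,R)\) is central.

Now let \(w\) be a unimodular row, \(wv=0\), and \(h\in\stlin(n,R)\) fix \(v\) and \(w\). The set
\[
J=\{a\in R\mid 1+varw\text{ has a lift commuting with }h\text{ for every }r\in R\}
\]
is a right ideal. It does not change if we replace \((v,w,h)\) by \((yv,wy^{-1},\up yh)\) for \(y\in\stlin(n,R)\). For a given admissible \(I\) we may achieve \(w\equiv e_1^\tr\pmod I\) in this way. So \(J\) meets \(1+I\) by lemma \ref{local}, and therefore \(J=R\).

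Take \(v=ge_ia\) and \(w=e_j^\tr g^{-1}\). The case \(h=1\) shows that \(\elem(n,R)\) is normal. The case where \(h\) is a lift of \(t'_{kl}(b)\) gives (A). Lemma \ref{criterion}(1, 2) finishes the proof.
\end{proof}

For example, let \(R\) be module-finite over a commutative ring \(K\). Every simple module is annihilated by \(\mathfrak mR\) for a maximal ideal \(\mathfrak m\) of \(K\). This ideal is admissible: the factor ring is Artinian, and by the Cayley--Hamilton theorem every element of \(1+\mathfrak mR\) divides an element of \(1+\mathfrak m\) on both sides. This recovers the results of \cite{vdk, tulenbaev}.

\section{Group rings and enveloping algebras}

Consider the following property of a ring \(R\).
\begin{itemize}
\item[(F)] \(R\) is right Noetherian, and every simple right \(R\)-module is annihilated by an ideal \(I\) of finite index such that \(1+I\) is a right Ore set.
\end{itemize}
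It passes to factor rings. Finite rings have stable rank \(1\), and right Ore sets in right Noetherian rings are right denominator sets \cite[proposition 10.7]{gw}. So (F) implies the hypothesis of theorem \ref{th-ore}.

An ideal \(I\) has the right \textit{Artin--Rees property} if for every right ideal \(J\) there is \(m\) with \(J\cap I^m\subseteq JI\). In this case \(1+I\) is a right Ore set. Indeed, let \(s=1-a\) with \(a\in I\), \(r\in R\), and \(J=sR+rR\). Then \(r-a^mr\in sR\), so \(a^mr\in J\cap I^m\subseteq sI+rI\) and \(r(1-b)\in sR\) for some \(b\in I\).

For a polycyclic-by-finite group \(G\) we need two classical theorems. The ring \(KG\) is Noetherian if \(K\) is \cite[1.5.12]{mr}, and every finitely generated \(\mathbb ZG\)-module is residually finite \cite{jategaonkar, roseblade}. The Artin--Rees ideals in the next proof are due to the authors of the latter theorem, and we recall the argument.

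\begin{prop}\label{group-f}
If \(K\) is a finitely generated commutative ring and \(G\) is polycyclic-by-finite, then \(KG\) has property \textup{(F)}.
\end{prop}
\begin{proof}
First let \(R=\mathbb ZG\). A simple module \(V\) is finite, so it is annihilated by a prime \(p\). Choose a polycyclic normal subgroup \(G_0\) of finite index acting trivially on \(V\), and let \(A_i\) be the factors of its derived series. The elements of \(G_0\) acting trivially on all \(A_i/pA_i\) form a normal subgroup \(H\) of finite index in \(G\). It acts nilpotently on all \(A_i/p^mA_i\), and so on all finite \(H\)-invariant \(p\)-sections of \(A_i\). Hence in any finite factor group of \(H\) the chief factors of \(p\)-power order are central. This means that such a group has a normal \(p\)-complement.

The kernel \(I\) of \(R\to\mathbb F_p[G/H]\) has finite index and annihilates \(V\). To check the Artin--Rees property, take a right ideal \(J\). The module \(J/JI\) is finite, so it embeds into a finite factor module \(Q\) of \(R/JI\). Choose \(Q\) of the least order. Then every non-zero submodule of \(Q\) meets \(J/JI\), and in particular \(Q\) is a \(p\)-group.

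Let \(D\) be the normal \(p\)-complement in the image of \(H\) in \(\mathrm{Aut}(Q)\). Then \(Q=Q^D\oplus[Q,D]\) as an \(R\)-module and \(J/JI\subseteq Q^D\), so \(D=1\). Thus \(H\) acts on \(Q\) through a \(p\)-group and \(QI^m=0\) for some \(m\). It follows that \(J\cap I^m\subseteq JI\).

Now let \(K\) be generated by \(c_1,\ldots,c_d\), \(R=KG\), and \(V\) be a simple module. Each \(c_i\) acts on \(V\) by zero or bijectively. Replacing some \(c_i\) by \(c_i+1\), we may assume that \(c=c_1\cdots c_d\) acts bijectively. Then \(V\) is a simple module over \(R[1/c]\), which is a factor ring of \(\mathbb Z[\mathbb Z^d\times G]\). Take the ideal \(I'\) of \(R[1/c]\) given by (F) and let \(I\) be its preimage in \(R\). It has finite index and annihilates \(V\), and \(c^N\in 1+I\) for some \(N>0\). For \(r\in R\) and \(s\in 1+I\) there is an equality \(rs'=sr'\) in \(R[1/c]\) with \(s'\in 1+I'\). Multiplying it by a large power of \(c^N\), we get the Ore condition in \(R\).
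\end{proof}

\begin{prop}\label{lie-f}
If \(K\) is a finitely generated commutative ring and a Lie \(K\)-algebra \(\mathfrak g\) is free of finite rank as a module, then \(\mathrm U(\mathfrak g)\) has property \textup{(F)}.
\end{prop}
\begin{proof}
The ring \(R=\mathrm U(\mathfrak g)\) is Noetherian by the Poincar\'e--Birkhoff--Witt theorem. Let \(V\) be a simple module and \(\mathfrak m\) be its annihilator in \(K\). By Schur's lemma \(\mathfrak m\) is prime and \(V\) is a vector space over the field of fractions of \(K/\mathfrak m\). By generic freeness \cite[\S 9.4]{mr} \(V\) is free over \((K/\mathfrak m)[1/c]\) for some \(c\neq 0\). So this finitely generated ring is a field, and \(K/\mathfrak m\) is a finite field.

An enveloping algebra of a finite-dimensional Lie algebra in positive characteristic is module-finite over a finitely generated central subalgebra \cite{jacobson}. Let \(C\) be such a subalgebra of \(R/\mathfrak mR\). By Nakayama's lemma \(V\) is annihilated by a maximal ideal \(\mathfrak n\) of \(C\). Let \(I\subseteq R\) be the preimage of the ideal generated by \(\mathfrak n\). It has finite index and annihilates \(V\). It is generated by a sequence of elements each of which is central modulo the preceding ones, and such ideals of Noetherian rings have the Artin--Rees property \cite[4.2.7]{mr}.
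\end{proof}

\begin{theorem}\label{th-group}
Let \(n\geq 4\) and \(K\) be a commutative ring. Let \(R\) be a factor ring of \(KG\) for a locally polycyclic-by-finite group \(G\), or of \(\mathrm U(\mathfrak g)\) for a Lie \(K\)-algebra \(\mathfrak g\) that is free of finite rank as a module. Then \(\stmap\colon\stlin(n,R)\to\glin(n,R)\) is a crossed module in a unique way.
\end{theorem}
\begin{proof}
The ring \(R\) is a direct limit of factor rings of the rings from proposition \ref{group-f} or \ref{lie-f}. Apply theorem \ref{th-ore} and the remark after lemma \ref{criterion}.
\end{proof}

In particular, the theorem covers Weyl algebras and quantum tori over all commutative rings.

\section{Banach algebras}

\begin{theorem}\label{th-banach}
Let \(n\geq 3\) and \(R\) be a real or complex Banach algebra. Then \(\stmap\colon\stlin(n,R)\to\glin(n,R)\) is a crossed module in a unique way.
\end{theorem}
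\begin{proof}
The group \(\elem(n,R)\) is normal by \cite{vas-banach}. By lemma \ref{criterion}(1, 3) it suffices to prove that \(\Ktwo(n,R)\) is central.

Let \(U^+\) and \(U^-\) be generated by the \(x_{ij}(a)\) with \(i<j\) and \(i>j\) respectively. The map \(\stmap\) identifies them with the unitriangular groups. Let \(H\) be the group of all \(h\in\stlin(n,R)\) such that \(\stmap(h)=\diag(d_1,\ldots,d_n)\) is diagonal and \(\up h{x_{ij}(a)}=x_{ij}(d_iad_j^{-1})\) for all generators. The subgroup \(H\cap\Ktwo(n,R)\) is central. Every element of \(L_k\) with a diagonal image lies in \(H\) by (\ref{levi}), since the elements \(x_{*k}(v)\) and \(x_{k*}(w)\) generate \(\stlin(n,R)\). Put \(\Omega=U^-HU^+\). Note that the factorization of a matrix into lower unitriangular, diagonal, and upper unitriangular ones is unique, and it is continuous near the identity.

We claim that for \(x=x_{i,i+1}(a)\) or \(x=x_{i+1,i}(a)\) we have \(\up x\omega\in\Omega\) whenever \(\omega\in\Omega\) and \(\stmap(\omega)\) is close enough to \(1\). Consider the first case. Write \(\omega=u\,x_{i+1,i}(b)\,h\,u^+\), where \(h\in H\), \(u^+\in U^+\), and \(u\) lies in the subgroup generated by the remaining root subgroups of \(U^-\). This subgroup is normalized by \(x\). If \(b\) is small, then \(1+ab\) is invertible. The Gauss decomposition of a \(2\times 2\) matrix then gives
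\[
x_{i,i+1}(a)\,x_{i+1,i}(b)=x_{i+1,i}(b')\,h'\,x_{i,i+1}(a'),
\]
where \(h'\) has a diagonal image and lies in \(L_k\) for \(k\notin\{i,i+1\}\). So \(h'\in H\) and \(\up x\omega\in\Omega\). In the second case we apply the same identity to the product of the \((i,i+1)\)-factor of \(u^+\) with \(x^{-1}\).

Any \(\kappa\in\Ktwo(n,R)\) is a product of such elements \(x\). Applying the claim repeatedly, we get \(\up\kappa{x_{ij}(a)}\in\Omega\) for all sufficiently small \(a\). The image of this element is \(t_{ij}(a)\), so it differs from \(x_{ij}(a)\) by an element of \(H\cap\Ktwo(n,R)\). The \(x_{ij}(a)\) with small \(a\) generate \(\stlin(n,R)\). Hence \(y\mapsto[\kappa,y]\) takes values in the center and is a homomorphism. It is trivial because \(\stlin(n,R)\) is perfect.
\end{proof}

\end{document}
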